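\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\d{\delta}
\def\ve{\varepsilon}
\def\ov{\overline}
\def\wh{\widehat}
\def\cpo{{\mathbb C}P^1}

\begin{document}

\title[]{On disjoint sections of higher genus fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $g\geq 2$ we show that the maximal number of pairwise
disjoint smooth sections of the $n$-fold fiber sum of the standard
hyperelliptic genus-$g$ Lefschetz fibration grows linearly with $n$.
These fibrations are holomorphic, and they have at most $21g+14$
disjoint holomorphic sections. We also determine, up to finitely many
cases in each genus, which lists of integers occur as the
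self-intersection numbers of disjoint sections of a genus-$g$ Lefschetz
fibration with irreducible fibers: the numbers must be negative, and at
most $2g-4$ of them may equal $-1$. In genus two every such list is
realized in every fibration with irreducible fibers, transitive
monodromy and sufficiently many singular fibers.
\end{abstract}

\maketitle

\section{Introduction}

Take a generic smooth curve in $\cpo\times\cpo$ which meets the fibers
of the first projection in $2g+2$ points and those of the second in
$2n$ points. The double cover branched along this curve carries a
holomorphic genus-$g$ Lefschetz fibration
$$H_g(n)\to S^2$$
with $(8g+4)n$ singular fibers. It is the fiber sum of $n$ copies of
the standard hyperelliptic fibration $H_g(1)$ on
${\mathbb C}P^2\#(4g+5)\ov{{\mathbb C}P^2}$, and $H_1(n)$ is the
elliptic surface $E(n)$. Korkmaz and Ozbagci \cite{ko} located nine
disjoint sections of $E(n)$ by means of a relation on the nine-holed
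torus. Their method was carried to genus two by Onaran \cite{on} and to
all genera by Tanaka \cite{ta}, whose relation gives $4g+4$ disjoint
sections of $H_g(n)$ for each $n$. This paper is about how many disjoint
sections there really are when $g\geq 2$, and which self-intersection
numbers they can have.

Let $\Sigma_{g,k}$ be a compact connected oriented surface of genus $g$
with boundary components $\d_1,\ldots,\d_k$, and let $\Gamma_{g,k}$ be
its mapping class group relative to the boundary. We omit $k$ when it is
zero. As in \cite{ko}, one letter denotes both a curve and the
right-handed Dehn twist about it. Suppose that
\begin{equation}\label{basic}
\d_1^{n_1}\cdots\d_k^{n_k}=\a_1\a_2\cdots\a_N\qquad\mbox{in }\Gamma_{g,k}.
\end{equation}
Capping off the boundary turns the right-hand side into the monodromy
of a Lefschetz fibration over $S^2$, and the caps sweep out $k$ disjoint
sections with self-intersections $-n_1,\ldots,-n_k$. Every system of
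disjoint sections arises in this way. The singular fibers are
irreducible exactly when the curves $\a_i$ are nonseparating. Our
fibrations are relatively minimal and have at least one singular fiber,
so that all $n_i$ are positive \cite{sm,st}. Sections are smooth unless
we say otherwise.

A fibration may have no section \cite{bh}, or infinitely many
\cite{ls}. For disjoint sections the closest earlier work is that of
Baykur, Monden and Van Horn-Morris \cite{bmv}, who treat (\ref{basic})
with nonseparating $\a_i$ and \emph{equal} exponents. For $g\geq2$ they
prove that $(\d_1\cdots\d_k)^n$ has arbitrarily long factorizations if
$n\geq 2$, or if $n=1$ and $k\leq 2g-4$, and that the length is bounded
if $n=1$ and $k\geq 2g-3$. In particular the genus alone does not bound
the number of disjoint sections. Their fibrations are built for the
purpose. Our first theorem concerns the classical family above, and
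finds the exact order of growth.

\begin{theorem}\label{hyper}
For every $g\geq 2$ there is a constant $\kappa_g>0$ such that the
maximal number $s_g(n)$ of pairwise disjoint sections of $H_g(n)$
satisfies
$$\kappa_g\, n\;\leq\; s_g(n)\;\leq\;(8g+4)n+1\qquad\mbox{for all } n\geq 1.$$
More generally, for every genus-$g$ Lefschetz fibration $X$ with a
section there is a constant $\kappa_X>0$ such that any fiber sum of $X$
and $H_g(n)$ has at least $\kappa_X\,n$ pairwise disjoint sections.
\end{theorem}

Complex geometry behaves very differently: whatever $n$ is, there are at
most $21g+14$ pairwise disjoint holomorphic sections
(Proposition~\ref{holo}). Our second theorem decides when
(\ref{basic}) can be solved with arbitrary exponents, apart from
finitely many cases in each genus.

\begin{theorem}\label{geography}
Let $g\geq 2$, let $n_1,\ldots,n_k$ be positive integers, and let $\ell$
be the number of indices $i$ with $n_i=1$.
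\begin{enumerate}
\item[(a)] If $\ell\leq 2g-4$, then $\d_1^{n_1}\cdots\d_k^{n_k}$ is a
product of right-handed Dehn twists about nonseparating curves in
$\Gamma_{g,k}$.
\item[(b)] If $\ell\geq 2g-3$ and $\d_1^{n_1}\cdots\d_k^{n_k}$ is such a
product, then $k\leq 8g+25$ and $n_i\leq 8g+24$ for all $i$.
\end{enumerate}
\end{theorem}

Part (b) follows quickly from the length bound of \cite{bmv}, so the
content of the theorem is in (a). In genus two the fibration and the
self-intersections can be prescribed together. Recall that a genus-two
fibration has \emph{transitive monodromy} if its monodromy group maps
onto the permutation group $S_6$ of the Weierstrass points.

\begin{theorem}\label{two}
There is a constant $\Lambda$ with the following property. Let $X\to S^2$
be a genus-two Lefschetz fibration with transitive monodromy and $N$
singular fibers, all irreducible. If $n_1,\ldots,n_k\geq 2$ and
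$n_1+\cdots+n_k\leq N/\Lambda$, then $X$ has pairwise disjoint sections
with self-intersections $-n_1,\ldots,-n_k$.
\end{theorem}

The proofs start from a device for lengthening a factorization. It
originates in a commutator relation of Baykur, Korkmaz and Monden
\cite{bkm}, was developed by Baykur and Van Horn-Morris \cite{bv}, and
was put in the form we use by Dalyan, Korkmaz and Pamuk \cite{dkp}; it
also underlies \cite{bmv}. We add two things. In
Section~\ref{manyholes} we construct a nested sequence of $k$ such
devices inside a single factorization of $(\d_1\cdots\d_k)^2$. This
gives an unlimited supply of twists about curves running
\emph{between} the holes, and these twists let us give different holes
different exponents. In Section~\ref{hypsections} we show that, after a
fixed number of fiber sums, arbitrarily many lengthening steps can be
realized by Hurwitz moves in the monodromy of $H_g(n)$.

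The device needs genus at least two. We do not decide whether the number
of disjoint sections of $E(n)$ is bounded, and we make no attempt to
optimize the constants.

For Lefschetz fibrations we refer to \cite{gs}, and for mapping class
groups to \cite{fm}. We write $\ov{\a}$ for the inverse of the twist
$\a$. Mapping classes are composed from right to left, and $\a(\b)$ is
the image of the curve $\b$ under the twist $\a$.

\section{Lantern, chain and torus relations}\label{relations}

A \emph{word} is a finite sequence of right-handed Dehn twists. An
equality between words refers to their products, while $W\sim W'$ means
that $W$ and $W'$ are Hurwitz equivalent, that is, related by moves
$\a\cdot\b\leftrightarrow\a(\b)\cdot\a$. Hurwitz equivalent monodromies
define isomorphic fibrations. The word $W^\phi$ is obtained by applying
$\phi$ to every curve of $W$; its product is $\phi W\phi^{-1}$. We say
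that $W$ \emph{contains} $V$ if $W\sim VW'$ for some word $W'$. A word
contains anything obtained from it by deleting letters, because Hurwitz
moves can carry the unwanted letters to the right end without changing
the others.

For mapping classes we write
$$\phi\geq\psi$$
if $\phi\psi^{-1}$ is a product, possibly empty, of right-handed twists
about nonseparating curves. The number of twists in the chosen product
is the \emph{length} of the inequality. Since the set of such twists is
invariant under conjugation, the relation $\geq$ is transitive and is
preserved by multiplication on either side. Lengths add when
inequalities are multiplied or concatenated. An inequality remains true
when the surface is embedded in a larger connected surface, or when
boundary components are capped off.

Twists about disjoint curves commute. If $\a$ and $\b$ meet once, then
$\a\b(\a)=\b$. Hence, if $x$ and $y$ are disjoint and $z$ meets each of
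them once, then $zxyz(x)=zy(z)=y$, and by symmetry
\begin{equation}\label{swap}
zxyz\quad\mbox{interchanges the curves $x$ and $y$.}
\end{equation}
We need three further relations.

\smallskip
\noindent{\bf Lantern relation.} Let $\a$ and $\b$ be essential curves
with intersection number two on a four-holed sphere. They split the four
boundary components into pairs in two different ways. There is a curve
$\gamma$, splitting them in the third way, such that
$\d_1\d_2\d_3\d_4=\a\gamma\b$.

\smallskip
\noindent{\bf Chain relations.} Let $g\geq 2$, and let
$c_1,\ldots,c_{2g}$ be a chain on $\Sigma_{g,1}$, whose boundary we call
$\s$. Let $T$ be a regular neighborhood of $c_1\cup\cdots\cup c_{2g-1}$,
with boundary curves $d$ and $e$. The complement of $T$ is a pair of
pants bounded by $d,e,\s$, and $c_{2g}$ crosses it in one arc from $d$
to $e$. Then
\begin{equation}\label{chain}
de=C:=(c_1\cdots c_{2g-1})^{2g},\qquad \s=(c_1\cdots c_{2g})^{4g+2}.
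\end{equation}
In the braid group we have $(c_1\cdots c_{2g})^{2g+1}=uC$, where
$u=c_{2g}\cdots c_1c_1\cdots c_{2g}$. Therefore
\begin{equation}\label{U}
\s=U:=(u\,d\,e)^2 .
\end{equation}

\smallskip
\noindent{\bf Four-holed torus relation} \cite[Section 3.4]{ko}. Let
$\a_1,\ldots,\a_4$ be disjoint nonseparating curves, numbered
cyclically, which cut a four-holed torus into pairs of pants, and let
$\b$ meet each of them once. Then
$$\d_1\d_2\d_3\d_4=(\a_1\a_3\b\a_2\a_4\b)^2\;\geq\;\a_2^2\a_4^2 .$$
By a change of coordinates we obtain
\begin{equation}\label{torus}
\d_1\d_2\d_3\d_4\geq x^2y^2
\end{equation}
for any two disjoint nonseparating curves $x,y$ which cut the four-holed
torus into two four-holed spheres.

\section{Relations on surfaces with holes}

Throughout this section $g\geq2$. We keep the notation of the chain
relations and abbreviate
$$a=c_{2g},\qquad c=c_{2g-1},\qquad b=c_{2g-2},\qquad f=d\,\ov c .$$
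We regard $\Sigma_{g,1}$ as a subsurface of $\Sigma_{g,k}$, its
complement being a disk with $k$ holes bounded by $\s$.

\subsection{One hole}\label{onehole}
The following lemma is the lengthening device of \cite{bkm,dkp}.

\begin{lemma}\label{pump}
Suppose that $\phi\in\Gamma_{g,k}$ satisfies $\phi(d)=c$ and
$\phi(c)=y$, where $y$ is disjoint from $c$ and $d$. Then
\begin{equation}\label{conj}
f^m\phi f^{-m}=(d\,y\,\ov c^{\,2})^m\,\phi\qquad\mbox{for all } m\in{\mathbb Z}.
\end{equation}
If moreover $\phi\geq\mu$ and $\mu$ commutes with $f$, then
$\phi\geq(d\,y\,\ov c^{\,2})^m\mu$, with the same length.
\end{lemma}

\begin{proof}
We have $\phi f^{-1}\phi^{-1}=y\,\ov c$, which gives (\ref{conj}). For
the last statement, conjugate $\phi\geq\mu$ by $f^{-m}$ to get
$(d\,y\,\ov c^{\,2})^{-m}\phi\geq\mu$.
\end{proof}

We need a particular word to which the lemma applies. Put
$$s=a\,d\,c\,a,\qquad z=\ov b\,\ov c\,(a).$$
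By (\ref{swap}), $s$ interchanges $c$ and $d$. Since $b$ is disjoint
from $a$, and $c(b)$ is disjoint from $d$,
$$s(b)=a\,c\,(b)=a\,\ov b\,(c)=\ov b\,a\,(c)=\ov b\,\ov c\,(a)=z .$$
As $b$ is disjoint from $d$, it follows that $z$ is disjoint from
$s(d)=c$. As $\ov b\,\ov c$ is supported in $T$, the curve $z$ agrees
with $a$ outside $T$, and so it meets each of $d$ and $e$ once. Thus the
word
$$P=z\,d\,e\,z\cdot a\,d\,c\,a$$
satisfies $P(d)=c$ and $P(c)=e$.

Deleting letters from $U$ shows that it contains $adea$, and also that
it contains $adca$. Hence the conjugate of $U$ by $\ov b\,\ov c$
contains $zdez$, and there is a word $B$ of nonseparating twists with
\begin{equation}\label{PB}
\s^2=U^{\ov b\,\ov c}\,U\sim PB .
\end{equation}
Deleting letters from $C$ gives
\begin{equation}\label{de}
de\geq c_1^4\,c^4,\qquad\mbox{so that}\qquad (de\,\ov c^{\,2})^2\geq de .
\end{equation}
Conjugating (\ref{PB}) by $f^{2m}$ and using (\ref{conj}), we get
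$\s^2\geq(de\,\ov c^{\,2})^{2m}P\geq (de)^mP$. Since $\s$ is central in
$\Gamma_{g,1}$, conjugating by $(de)^{-m}$ yields
\begin{equation}\label{supply}
\s^2\geq P\,(de)^m\qquad\mbox{for all } m\geq 0.
\end{equation}

\subsection{Many holes}\label{manyholes}
The complement of $T$ in $\Sigma_{g,k}$ is an annulus with $k$ holes. We
identify it with $S^1\times[0,k]$ with small disks removed, so that the
hole $\d_j$ is centered at $(\theta_0,j-\frac12)$, and so that $z$
crosses the annulus along $\{\theta_1\}\times[0,k]$ for some $\theta_1$
far from $\theta_0$. Let
$$e_j=S^1\times\{j\},\qquad\mbox{with}\quad e_0=d,\quad e_k=e .$$
Let $\s_j$ be the outer boundary of a neighborhood of $\d_1,\ldots,\d_j$
and of the segments of $\{\theta_0\}\times[0,k]$ joining them. We choose
the identification so that $\s_k=\s$; note that $\s_1=\d_1$. Each $e_j$
meets $z$ once, and so is nonseparating. Each $\s_j$ is disjoint from
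$e_j,\ldots,e_k$ and from all curves of $\Sigma_{g,1}$. Put
$$\Delta=\d_1\cdots\d_k,\qquad Y_j=e_j\,\ov\s_j\,\d_1\cdots\d_j\quad(1\leq j\leq k).$$

The four-holed sphere bounded by $d,\s_j,\d_{j+1},e_{j+1}$ contains the
curves $\s_{j+1}$ and $e_j$, which meet twice. Its lantern relation
reads
$$d\,\s_j\,\d_{j+1}\,e_{j+1}=\s_{j+1}\,w_j\,e_j .$$
The curve $w_j$ separates $d$ from $e$ in the holed annulus, so it is
nonseparating in $\Sigma_{g,k}$. We rewrite this relation as
\begin{equation}\label{step}
d\,Y_{j+1}=w_j\,Y_j .
\end{equation}
Since $Y_1=e_1$, iteration gives the daisy relation of \cite{emv,pv}:
\begin{equation}\label{daisy}
d^{\,j-1}\,Y_j=w_{j-1}\cdots w_1\,e_1\;\geq\;1 .
\end{equation}

Now define
$$P_j=z\,d\,Y_j\,z\,s\,(de)^j
=(z\,d\,e_j\,z)\,s\,(de)^j\,\ov\s_j\,\d_1\cdots\d_j\qquad(1\leq j\leq k).$$

\begin{lemma}\label{nested}
We have $P_j(d)=c$ and $P_j(c)=e_j$, and
$$\Delta^2\geq P_k\geq P_{k-1}\geq\cdots\geq P_1\geq 1 .$$
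For fixed $g$, the total length of these inequalities is $O(k)$.
\end{lemma}

\begin{proof}
The factor $(de)^j\,\ov\s_j\,\d_1\cdots\d_j$ fixes the curves $c$ and
$d$, and $s$ interchanges them. The factor $z\,d\,e_j\,z$ fixes $c$, and
takes $d$ to $e_j$ by (\ref{swap}). This proves the first statement.

As $Y_1=e_1$, we have $P_1\geq 1$. To compare $P_{j+1}$ with $P_j$,
consider the curve
$$v=(zs)^{-1}(d)=(s^{-1}\ov z\,s)(c)=\ov b\,(c).$$
Then $z\,s\,v=d\,z\,s$. Conjugating $de\geq c$ by $\ov b$ gives
$de\geq v$. Since $d$ commutes with $Y_{j+1}$, relation (\ref{step})
yields
\begin{eqnarray*}
P_{j+1}&=& z\,d\,Y_{j+1}\,z\,s\,(de)\,(de)^j\\
&\geq& z\,d\,Y_{j+1}\,z\,s\,v\,(de)^j\\
&=& z\,d\,(d\,Y_{j+1})\,z\,s\,(de)^j\\
&\geq& z\,d\,Y_j\,z\,s\,(de)^j\;=\;P_j .
\end{eqnarray*}
Finally $P_k=P\,(de)^k\,\ov\s\Delta$, and $\ov\s\Delta$ commutes with
$\Gamma_{g,1}$. By (\ref{supply}) and (\ref{daisy}),
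\begin{eqnarray*}
\Delta^2\;=\;\s^2\,(\ov\s\Delta)^2&\geq& P\,(de)^{2k}\,(\ov\s\Delta)^2\\
&=&P_k\,(de)^k\,\ov\s\Delta\\
&\geq& P_k\;d^{\,k-1}Y_k\;\geq\;P_k .
\end{eqnarray*}
This last computation has length $O(k)$, and each of the other $k$
inequalities has length bounded in terms of $g$.
\end{proof}

The elements $P_j$ are nested, so Lemma~\ref{pump} can be applied to
each of them in turn without losing what was gained before.

\begin{proposition}\label{main}
Let $\mu$ be a product of $p$ right-handed twists about curves taken,
with repetitions allowed, from the disjoint family
$e_0,e_1,\ldots,e_k,c_1,c$. Then
$$\Delta^2\geq P_k\geq\mu .$$
For fixed $g$, the total length is $O(k+p)$.
\end{proposition}

\begin{proof}
Let $m_1,\ldots,m_k\geq0$, and put
$\mu_j=\prod_{i=1}^j(d\,e_i\,\ov c^{\,2})^{m_i}$, with $\mu_0=1$. These
elements commute with $f$. If $P_j\geq\mu_{j-1}$, then $P_j\geq\mu_j$ by
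Lemma~\ref{pump}, and hence $P_{j+1}\geq\mu_j$ if $j<k$. Starting from
$P_1\geq1$, we obtain $P_k\geq\mu_k$, with length $O(k)$.

For $1\leq i<k$ let $m_i$ be the exponent of $e_i$ in $\mu$, and let
$m_k=4p$. With $m=m_1+\cdots+m_{k-1}\leq p$, we get from (\ref{de})
\begin{eqnarray*}
\mu_k&=&d^{\,m}\Big(\prod_{i=1}^{k-1}e_i^{m_i}\Big)(de)^p\,(de)^{3p}\;\ov c^{\,2m+8p}\\
&\geq& d^{\,m}\Big(\prod_{i=1}^{k-1}e_i^{m_i}\Big)(de)^p\,c_1^{12p}\,c^{4p-2m}\;\geq\;\mu .
\end{eqnarray*}
These two inequalities have length $O(p)$.
\end{proof}

\subsection{Genus two}\label{genustwo}
Let $g=2$, so that $c=c_3$. The curves $c_1$ and $c_3$ cut the two-holed
torus $T$ into two pairs of pants, one of which is bounded by
$c_1,c_3,d$. Joining this one to the pair of pants bounded by
$d,\s_j,e_j$ gives a four-holed sphere with boundary $c_1,c_3,\s_j,e_j$.
When the holes are capped off, the three interior curves of a lantern
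relation on this sphere become isotopic to $c_1$, $c_3$ and $e_j$. So
they are nonseparating, and $\s_j\,e_j\,c_1c_3\geq1$. Multiplying by
(\ref{daisy}), we obtain
\begin{equation}\label{raise}
\nu_j\;\d_1\cdots\d_j\geq1,\qquad\mbox{where}\quad \nu_j=d^{\,j-1}e_j^2\,c_1c_3 .
\end{equation}
The length of this inequality is $j+3$, which is also the number of
twists in $\nu_j$.

\begin{proposition}\label{gtwo}
Let $g=2$ and $n_1\geq n_2\geq\cdots\geq n_k\geq2$. Let $\mu$ be a
product of $p$ right-handed twists about the curves $e_0,\ldots,e_k$.
Then there is $\phi\in\Gamma_{2,k}$ with $\phi(d)=c$ and $\phi(c)=e$
such that
$$\d_1^{n_1}\cdots\d_k^{n_k}\geq\phi\geq\mu ,$$
with total length $O(p+n_1+\cdots+n_k)$.
\end{proposition}

\begin{proof}
Put $n_{k+1}=2$ and $r_j=n_j-n_{j+1}\geq0$, and let
$$D=\prod_{j=1}^k(\d_1\cdots\d_j)^{r_j},\qquad\nu=\prod_{j=1}^k\nu_j^{\,r_j}.$$
Then $D$ is central, $\Delta^2D=\d_1^{n_1}\cdots\d_k^{n_k}$, and
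$\nu D\geq1$ by (\ref{raise}). Proposition~\ref{main}, applied to
$\mu\nu$, gives
$$\Delta^2D\geq P_kD\geq\mu\,\nu D\geq\mu .$$
Take $\phi=P_kD$. The length estimate holds because
$\sum_j(j+3)r_j\leq4\sum_j jr_j=4\sum_i(n_i-2)$.
\end{proof}

Taking $\mu=1$ proves Theorem~\ref{geography}(a) for $g=2$.

\subsection{Higher genus}
We now prove Theorem~\ref{geography}(a) for $g\geq3$. Let
$n_1\geq\cdots\geq n_q$ be the exponents which are at least $2$;
possibly $q=0$. We start from a surface of genus \emph{two} with
$q+2g-4$ holes. The first $q$ holes receive the exponents
$n_1,\ldots,n_q$, and the others receive the exponent $2$. We group the
others into the $g-2$ pairs $\{\d_i,\d_{i+1}\}$, where $i$ runs over
$I=\{q+1,q+3,\ldots,q+2g-5\}$. By Proposition~\ref{gtwo},
\begin{equation}\label{before}
\d_1^{n_1}\cdots\d_q^{n_q}\;\prod_{i\in I}\d_i^2\d_{i+1}^2\;\geq\;\prod_{i\in I}e_{i-1}e_{i+1}.
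\end{equation}

For each $i\in I$, glue a four-holed sphere to the surface along $\d_i$
and $\d_{i+1}$, and call its two free boundary components $\ve_i$ and
$\ve_{i+1}$. The resulting surface has genus $g$. The curves
$e_{i-1},e_{i+1},\ve_i,\ve_{i+1}$ bound a four-holed torus in it, which
$\d_i$ and $\d_{i+1}$ cut into two four-holed spheres. So (\ref{torus})
gives
$$e_{i-1}e_{i+1}\,\ve_i\ve_{i+1}\geq\d_i^2\d_{i+1}^2 .$$
Substituting these inequalities into (\ref{before}) and cancelling the
twists $e_{i-1}e_{i+1}$, we arrive at
$$\d_1^{n_1}\cdots\d_q^{n_q}\;\ve_{q+1}\cdots\ve_{q+2g-4}\;\geq\;1 .$$
Capping off all but $\ell$ of the $2g-4$ holes $\ve_i$ finishes the
proof. \qed

\subsection{Why the construction stops at $2g-4$}
We first record two elementary bounds.

\begin{lemma}\label{bounds}
Let $g\geq2$, and suppose that (\ref{basic}) holds with $N\geq1$ and all
$\a_i$ nonseparating. Then $k\leq N+1$, and $n_i\leq N$ for all $i$.
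\end{lemma}

\begin{proof}
The total space has Euler characteristic $4-4g+N$ and $b_1\leq2g$, so
$b_2\leq N+2$. A fiber and a section span an indefinite sublattice, so
$b_2^+\geq1$. The $k$ sections are pairwise orthogonal and have negative
squares. Hence $k\leq b_2^-\leq N+1$.

Now cap off all holes except $\d_i$. By (\ref{U}) and a change of
coordinates, $\d_i\geq\a$ in $\Gamma_{g,1}$ for every nonseparating
curve $\a$. Thus $\d_i^N\geq\d_i^{n_i}$. A negative power of $\d_i$ is
not a product of right-handed twists \cite{sm,st}, so $N\geq n_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geography}(b)]
Cap off the holes with $n_i\geq2$. This expresses the product of the
$\ell\geq2g-3$ remaining boundary twists as a product of $N$
nonseparating twists. By \cite[Theorem A]{bmv}, such a factorization has
$N\leq40$ if $g=2$, $N\leq6g+18$ if $3\leq g\leq6$, and $N\leq8g+4$ if
$g\geq7$. In all cases $N\leq8g+24$, and Lemma~\ref{bounds} applies.
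\end{proof}

\section{Sections of the fibrations}

\subsection{The hyperelliptic fibrations}\label{hypsections}
Here we prove Theorem~\ref{hyper}. The upper bound is contained in
Lemma~\ref{bounds}.

For a word $W$ on a surface with holes, let $\wh W$ be the word on the
closed surface $\Sigma_g$ obtained by capping off all holes. We keep the
names of mapping classes after capping. Both $d$ and $e$ become a curve
$c_{2g+1}$ which extends the chain. The twists $c_1,\ldots,c_{2g+1}$
generate the hyperelliptic mapping class group
${\mathcal H}\subset\Gamma_g$. The word
$$\wh U^{\,n}=(c_{2g}\cdots c_1c_1\cdots c_{2g}\,c_{2g+1}^2)^{2n}$$
is a cyclic permutation of the usual monodromy of $H_g(n)$, so it is
itself a monodromy of $H_g(n)$.

Write $C\sim c^4V_0$, and put
$$V=d\,e\,V_0,\qquad\psi=f^4 .$$
The product of the word $V$ is $(de\,\ov c^{\,2})^2$. Hence, by
(\ref{conj}), the words $P^\psi$ and $V^2P$ have the same product in
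$\Gamma_{g,1}$. The second is longer, and we need to know what replacing
the first by the second does to the closed fibration. The next lemma,
which is proved in the Appendix, says that stably it amounts to a fiber
sum with $H_g(g-1)$.

\begin{lemma}\label{stable}
The word $\wh U$ commutes up to Hurwitz equivalence with every word, and
$\wh U^\phi\sim\wh U$ for all $\phi\in{\mathcal H}$. Moreover, there is
an integer $r\geq0$, depending only on $g$, such that
$$\wh V^{\,2}\,\wh P\;\wh U^{\,r}\;\sim\;\wh P^{\,\psi}\;\wh U^{\,r+g-1}.$$
\end{lemma}

The point is that the same $r$ copies of $\wh U$ can be used over and
over. Define words $W_j=A_jPB_j$ on $\Sigma_{g,1}$ as follows. Let $A_0$
be empty, let $B_0=B$ be the word in (\ref{PB}), and let
$$A_{j+1}=A_j^\psi\,V^2,\qquad B_{j+1}=B_j^\psi .$$
Then $W_{j+1}$ has the same product as $W_j^\psi$, so every $W_j$ has
product $\s^2$. Since $\psi$ fixes the curves $d$ and $e$, the word
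$W_j$ contains $(de)^{2j}$. We claim that
\begin{equation}\label{identify}
\wh W_j\;\wh U^{\,r}\;\sim\;\wh U^{\,r+2+(g-1)j}.
\end{equation}
For $j=0$ this follows from (\ref{PB}) and Lemma~\ref{stable}. Assuming
it for $j$, the same lemma gives
\begin{eqnarray*}
\wh W_{j+1}\,\wh U^{\,r}&\sim&\wh A_j^{\,\psi}\;\big(\wh V^{\,2}\wh P\,\wh U^{\,r}\big)\;\wh B_j^{\,\psi}\\
&\sim&\wh A_j^{\,\psi}\,\wh P^{\,\psi}\,\wh B_j^{\,\psi}\;\wh U^{\,r+g-1}\\
&\sim&\big(\wh W_j\,\wh U^{\,r}\big)^\psi\;\wh U^{\,g-1}\;\sim\;\wh U^{\,r+2+(g-1)(j+1)} ,
\end{eqnarray*}
which proves the claim.

Let $n\geq r+2$, and write $n=r+2+(g-1)j+i$ with $0\leq i\leq g-2$. The
word $W=W_jU^{r+i}$ has three properties:
\begin{itemize}
\item its product is $\s^p$, where $p=r+i+2\leq r+g$;
\item it contains $(de)^{2j}$, where $j\geq(n-r-g)/(g-1)$;
\item $\wh W$ is a monodromy of $H_g(n)$, by (\ref{identify}).
\end{itemize}
So $H_g(n)$ has a section whose self-intersection is bounded
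independently of $n$. We now split this section into many.

Let $1\leq k\leq 2j/p$. Then $W\sim(d^{\,k-1}e)^p\,W'$ for some word
$W'$. In $\Gamma_{g,k}$ we have $Y_k=e\,\ov\s\Delta$, so (\ref{daisy})
gives
\begin{eqnarray*}
\Delta^p&=&(\ov\s\Delta)^p\,(d^{\,k-1}e)^p\,W'\\
&=&(d^{\,k-1}Y_k)^p\,W'\\
&=&(w_{k-1}\cdots w_1e_1)^p\,W' .
\end{eqnarray*}
Each of $w_1,\ldots,w_{k-1},e_1$ separates $d$ from $e$ in the holed
annulus, and therefore becomes $c_{2g+1}$ when the holes are capped off,
exactly as $d$ and $e$ do. Hence the last word caps off to
$c_{2g+1}^{kp}\,\wh{W'}\sim\wh W$. We conclude that $H_g(n)$ has $k$
disjoint sections, each of self-intersection $-p$. In particular
$$s_g(n)\geq\left\lfloor\frac{2\,(n-r-g)}{(g-1)(r+g)}\right\rfloor .$$
Since $s_g(n)\geq1$ for all $n$ by (\ref{U}), the lower bound in
Theorem~\ref{hyper} follows.

Finally, let $X$ have a section of self-intersection $-q$. For any
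choice of gluing, the monodromy of $X$ lifts to a word $W_X$ with
product $\s^q$ in $\Gamma_{g,1}$. The word $WW_X$ has product
$\s^{p+q}$, contains $(de)^{2j}$, and caps off to a monodromy of the
fiber sum of $H_g(n)$ and $X$. The same splitting gives
$\lfloor2j/(p+q)\rfloor$ disjoint sections of this fiber sum, which has
at least one section for every $n$. This completes the proof of
Theorem~\ref{hyper}. \qed

\subsection{Fibrations of genus two}
Next we prove Theorem~\ref{two}. We use the theorem of Siebert and Tian
\cite{sit} in the form given in \cite[Theorem 9]{au}: a transitive
factorization of the identity of $\Gamma_2$ into nonseparating twists is
Hurwitz equivalent to
$$(c_1c_2c_3c_4c_5c_5c_4c_3c_2c_1)^{2m}\,(c_1c_2c_3c_4c_5)^{6\epsilon}$$
for some $m\geq0$ and $\epsilon\in\{0,1\}$. The length $20m+30\epsilon$
determines $m$ and $\epsilon$. So a fibration as in Theorem~\ref{two} is
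determined by $N$, which is a multiple of ten. It suffices to construct
one such fibration with the required sections.

By Proposition~\ref{gtwo} with $\mu=1$, there are words $Q$ and $R$ of
nonseparating twists with
$$\d_1^{n_1}\cdots\d_k^{n_k}=QR,\qquad Q(d)=c,\quad Q(c)=e .$$
Their total length $N_0$ is at most $\Lambda_0\sum n_i$ for an absolute
constant $\Lambda_0$. It is a multiple of ten, because a nonseparating
twist generates $H_1(\Gamma_2)={\mathbb Z}/10$.

Moving the last two letters $c_3$ of $C=(c_1c_2c_3)^4$ to the right end
gives $C\sim V_1c_3^2$. Here $V_1$ has ten letters, begins with
$c_1c_2c_3$, and has product $de\,\ov c^{\,2}$. If a factorization of
$\d_1^{n_1}\cdots\d_k^{n_k}$ has the form $R'QR''$, then conjugating by
$f$ and using (\ref{conj}) produces the factorization
$$(R')^f\,V_1\,Q\,(R'')^f ,$$
which has the same form and is ten letters longer. Thus every multiple
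of ten greater than $N_0$ is the length of a factorization having $V_1Q$
as a subword.

The image of its monodromy group in $S_6$ contains the images $(12)$,
$(23)$, $(34)$ of $c_1,c_2,c_3$. It also contains the image of $Q$,
which takes $\{5,6\}$ to $\{3,4\}$ because $Q(d)=c_3$. A transitive
group generated by transpositions is the full symmetric group, so the
monodromy is transitive. Theorem~\ref{two} follows, with
$\Lambda=\Lambda_0+1$. \qed

\subsection{Holomorphic sections}
For comparison, we bound the number of disjoint holomorphic sections by
combining standard inequalities.

\begin{proposition}\label{holo}
A holomorphic Lefschetz fibration $X\to\cpo$ of genus $g\geq2$ has at
most $21g+14$ pairwise disjoint holomorphic sections.
\end{proposition}

\begin{proof}
Let $S_1,\ldots,S_k$ be such sections, and put $S=\sum S_i$ and
$m=-S^2>0$. Let $N\geq1$ be the number of singular fibers, $F$ the fiber
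class, and $\omega=K_X+2F$. The class $\omega$ is nef \cite{ar}, and
$\omega\cdot S_i=-S_i^2$ by adjunction. Hence $\omega+S$ is nef, and its
square is $\omega^2+m>0$.

We have $\omega+S=K_X+D$, where $D$ is the normal crossing divisor
consisting of $S$ and two smooth fibers. The complement $X\setminus D$
has Euler characteristic $N$. The logarithmic Miyaoka--Yau inequality
$(K_X+D)^2\leq3\chi(X\setminus D)$ of \cite{sa,mi} therefore gives
\begin{equation}\label{bmy}
\omega^2+m\leq3N .
\end{equation}
The slope inequality \cite{xi} and Noether's formula give
$(2g+1)\,\omega^2\geq(g-1)N$. Hence $\omega^2>0$, and
$(g-1)\,m\leq(5g+4)\,\omega^2$.

The class $(2g-2)S-k\omega$ is orthogonal to $F$, so its square is
nonpositive by the Hodge index theorem. This says that
$k^2\omega^2\leq4(g-1)(k+g-1)\,m$. Combining the last two inequalities,
$$k^2\leq(20g+16)(k+g-1).$$
If $k\geq21g+15$, then $k^2\geq(20g+16)k+(g-1)k$, which exceeds the
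right-hand side.
\end{proof}

\noindent{\bf Remark.} The fibrations of Theorem~\ref{two} are
holomorphic \cite{sit}. By (\ref{bmy}), disjoint holomorphic sections
satisfy $\sum n_i<3N$. Theorem~\ref{two} says that for smooth sections
with all $n_i\geq2$, an inequality of this shape is already sufficient.
A smooth configuration of this kind may have about $N/(2\Lambda)$
components, whereas a holomorphic one has at most $56$.

\section{Appendix}

We prove Lemma~\ref{stable}. The invariance argument is that of
\cite[Lemmas 6 and 7]{au}, and the idea of cancelling after
stabilization goes back to \cite{au,kk}.

The product of $\wh U$ is trivial. If the product $\phi$ of a word $W$
commutes with a twist $y$, then $W\cdot y\sim\phi(y)\cdot W=y\cdot W$.
This proves the first assertion of the lemma. Let $y$ be a letter of
$\wh U$, and write $\wh U\sim y\,W$. Both $W$ and $W^y$ have product
$\ov y$, so
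$$\wh U\sim y\,W\sim W^y\,y\sim y\,W^y\sim\wh U^{\,y}.$$
The letters of $\wh U$ generate ${\mathcal H}$. Hence
$\wh U^\phi\sim\wh U$ for all $\phi\in{\mathcal H}$.

Let $M$ be the monoid of Hurwitz classes of words whose curves lie in
the orbit ${\mathcal H}\cdot c_1$. It contains $\wh U$, $\wh V$, $\wh P$
and $\wh P^{\,\psi}$. Let $G$ be obtained from $M$ by inverting the
central element $\wh U$. Two words $W$ and $W'$ become equal in $G$
exactly when $W\wh U^{\,r}\sim W'\wh U^{\,r}$ for some $r\geq0$. Every
curve of the orbit is a letter of some $\wh U^\phi\sim\wh U$, so it is
invertible in $G$. Thus $G$ is a group, and it maps onto ${\mathcal H}$.
The relation $\a\b\a^{-1}=\a(\b)$ holds in $G$. Consequently the $c_i$
satisfy the braid relations in $G$, and conjugation by an element of $G$
acts on letters through its image in ${\mathcal H}$.

From here on we compute in $G$, and we write $d$ for $c_{2g+1}$. We must
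show that
\begin{equation}\label{goal}
\wh V^{\,2}\,\wh P=\wh P^{\,\psi}\,\wh U^{\,g-1}.
\end{equation}
For $1\leq i\leq2g+2$ put
$$J_i=c_{i-1}\cdots c_1\,c_1\cdots c_{i-1},\qquad
K_i=c_i\cdots c_{2g+1}\,c_{2g+1}\cdots c_i ,$$
so that $J_1=K_{2g+2}=1$. In the braid group the $J_i$ commute with each
other, and so do the $K_i$. Moreover
$$J_1\cdots J_{2g}=C,\qquad J_1\cdots J_{2g+2}=K_1\cdots K_{2g+2}=\Theta ,$$
where $\Theta=(c_1\cdots c_{2g+1})^{2g+2}$ is the full twist, which
commutes with all $c_i$.

The element $h=J_{2g+2}$ maps to the hyperelliptic involution, which is
central in ${\mathcal H}$. So $h$ is central in $G$. Since
$J_iK_i=c_i^{-1}J_{i+1}K_{i+1}\,c_i$, it follows that $J_iK_i=h$ for all
$i$. In particular $\wh U=(J_{2g+1}K_{2g+1})^2=h^2$. Multiplying the
identities $K_i=J_i^{-1}h$ gives $\Theta^2=h^{2g+2}$. On the other hand
$\Theta=C\,J_{2g+1}J_{2g+2}=C\,d^{-2}h^2$. Therefore
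$$C^2=d^4\,h^{2g-2}=d^4\,\wh U^{\,g-1}.$$

By definition $\wh V=d^2c^{-4}C$, and the elements $c$, $d$, $C$ commute
with each other. Thus
$$\wh V^{\,2}=d^8c^{-8}\,\wh U^{\,g-1}.$$
Since $\wh P$ interchanges the curves $c$ and $d$,
$$\wh P^{\,\psi}=d^4c^{-4}\,\wh P\,c^4d^{-4}=d^8c^{-8}\,\wh P .$$
These two equalities give (\ref{goal}), and the lemma is proved. \qed

\begin{thebibliography}{99}

\bibitem{ar} S. Yu. Arakelov, \emph{Families of algebraic curves with
fixed degeneracies}, Math. USSR Izv. {\bf 5} (1971), 1277--1302.

\bibitem{au} D. Auroux, \emph{Fiber sums of genus 2 Lefschetz
fibrations}, Turkish J. Math. {\bf 27} (2003), 1--10.

\bibitem{bh} R. \.{I}. Baykur and N. Hamada, \emph{Sections,
pseudosections, and multisections of Lefschetz fibrations},
arXiv:2610.01776.

\bibitem{bkm} R. \.{I}. Baykur, M. Korkmaz and N. Monden, \emph{Sections
of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc.
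{\bf 365} (2013), 5999--6016.

\bibitem{bmv} R. \.{I}. Baykur, N. Monden and J. Van Horn-Morris,
\emph{Positive factorizations of mapping classes}, Algebr. Geom. Topol.
{\bf 17} (2017), 1527--1555.

\bibitem{bv} R. \.{I}. Baykur and J. Van Horn-Morris, \emph{Topological
complexity of symplectic 4-manifolds and Stein fillings}, J. Symplectic
Geom. {\bf 14} (2016), 171--202.

\bibitem{dkp} E. Dalyan, M. Korkmaz and M. Pamuk, \emph{Arbitrarily long
factorizations in mapping class groups}, Int. Math. Res. Not. (2015),
9400--9414.

\bibitem{emv} H. Endo, T. E. Mark and J. Van Horn-Morris,
\emph{Monodromy substitutions and rational blowdowns}, J. Topol. {\bf 4}
(2011), 227--253.

\bibitem{fm} B. Farb and D. Margalit, \emph{A primer on mapping class
groups}, Princeton Math. Series 49, Princeton Univ. Press, 2012.

\bibitem{gs} R. E. Gompf and A. I. Stipsicz, \emph{4-manifolds and Kirby
calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

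\bibitem{kk} V. Kharlamov and Vik. Kulikov, \emph{On braid monodromy
factorizations}, Izv. Math. {\bf 67} (2003), 499--534.

\bibitem{ko} M. Korkmaz and B. Ozbagci, \emph{On sections of elliptic
fibrations}, Michigan Math. J. {\bf 56} (2008), 77--87;
arXiv:math/0604516.

\bibitem{ls} S. E. B. Lee and C. A. Serv\'an, \emph{Lefschetz fibrations
with infinitely many sections}, arXiv:2409.15265.

\bibitem{mi} Y. Miyaoka, \emph{The maximal number of quotient
singularities on surfaces with given numerical invariants}, Math. Ann.
{\bf 268} (1984), 159--171.

\bibitem{on} S. \c{C}. Onaran, \emph{On sections of genus two Lefschetz
fibrations}, Pacific J. Math. {\bf 248} (2010), 203--216.

\bibitem{pv} O. Plamenevskaya and J. Van Horn-Morris, \emph{Planar open
books, monodromy factorizations and symplectic fillings}, Geom. Topol.
{\bf 14} (2010), 2077--2101.

\bibitem{sa} F. Sakai, \emph{Semi-stable curves on algebraic surfaces
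and logarithmic pluricanonical maps}, Math. Ann. {\bf 254} (1980),
89--120.

\bibitem{sit} B. Siebert and G. Tian, \emph{On the holomorphicity of
genus two Lefschetz fibrations}, Ann. of Math. {\bf 161} (2005),
959--1020.

\bibitem{sm} I. Smith, \emph{Geometric monodromy and the hyperbolic
disc}, Q. J. Math. {\bf 52} (2001), 217--228.

\bibitem{st} A. I. Stipsicz, \emph{Indecomposability of certain
Lefschetz fibrations}, Proc. Amer. Math. Soc. {\bf 129} (2001),
1499--1502.

\bibitem{ta} S. Tanaka, \emph{On sections of hyperelliptic Lefschetz
fibrations}, Algebr. Geom. Topol. {\bf 12} (2012), 2259--2286.

\bibitem{xi} G. Xiao, \emph{Fibered algebraic surfaces with low slope},
Math. Ann. {\bf 276} (1987), 449--466.

\end{thebibliography}

\end{document}
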